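\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\DeclareMathOperator\qn{qn}
\DeclareMathOperator\tn{tn}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}
\title[A short proof of the queue-number bound]
{A short proof of the queue-number bound for graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{queue-number} of a graph is the least number of colors needed for its
edges if the vertices are to be arranged on a line with no two nested edges of
the same color.

Wiechert proved that tree-width at most $k$ implies queue-number at most $2^k-1$.
We give a short, self-contained proof that needs no tree-partition, no
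breadth-first search and no induction on $k$.
Each vertex receives $k$ pointers, the vertices are sorted lexicographically by
their pointers, and the queues correspond to the non-empty subsets of
$\{1,\ldots,k\}$.
\end{abstract}

\maketitle

\section{Introduction}
In a \emph{queue layout}, the vertices of a graph are placed on a line and the
edges are split into \emph{queues}, which are sets of pairwise non-nested edges.
The \emph{queue-number} $\qn(G)$ is the least number of queues in such a layout
of $G$.
The parameter goes back to Heath, Leighton, and Rosenberg~\cite{HLR92,HR92}, who
conjectured that it is bounded on planar graphs.
Dujmovi\'c et al.~\cite{DJMMUW20} confirmed this by a reduction to graphs of
bounded tree-width, and Pupyrev~\cite{Pup26} recently lowered the resulting
constant to $33$.
The bounded tree-width case is the subject of this note.

\subsection{Queue layouts and tree-width}
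One queue suffices for trees~\cite{HR92}, and three suffice for graphs of
tree-width~$2$~\cite{RV95}.
Ganley and Heath~\cite{GH01} asked whether some function of the tree-width bounds
the queue-number.
Dujmovi\'c, Morin, and Wood~\cite{DMW05} found such a function, doubly
exponential in the tree-width, and Di Giacomo, Liotta, and Meijer~\cite{DLM05}
improved it.
Wiechert then removed one exponential.

\begin{theorem}[Wiechert~\cite{Wie17}]\label{thm:qn}
If $k\geq 0$ and $G$ has tree-width at most $k$, then
\[
 \qn(G)\leq 2^k-1.
\]
\end{theorem}

He also constructed graphs of tree-width $k$ that need $k+1$ queues, for every
$k\geq 2$.
To our knowledge, Theorem~\ref{thm:qn} is still the best general upper bound, and
the original proof is the only one in the literature.
Our contribution is a simpler proof.
It also yields the stronger statement that Wiechert establishes along the way,
Theorem~\ref{thm:main} below.

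\subsection{Track layouts}
The earlier bounds were obtained through the \emph{track-number} $\tn(G)$, which
also governs the volume of three-dimensional grid drawings~\cite{DMW05}.
Wiechert went in the opposite direction and derived the following from
Theorem~\ref{thm:qn}.

\begin{theorem}[Wiechert~\cite{Wie17}]\label{thm:tn}
If $k\geq 1$ and $G$ has tree-width at most $k$, then
\[
 \tn(G)\leq (k+1)(2^{k+1}-2)^k.
\]
\end{theorem}

We repeat his short deduction for completeness.

\subsection{Proof ideas and organization}
The proof in~\cite{Wie17} starts from a structure theorem of~\cite{DMW05}: a
$k$-tree has a tree-partition into connected $(k-1)$-trees, each attached to a
clique in its parent bag.
The bags are laid out by induction on $k$, under a strengthened hypothesis, and
are arranged by a refined breadth-first search.
Three types of edges are then analyzed separately.

We do not decompose the graph.
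Instead we give each vertex $k$ pointers, in such a way that every edge can be
traversed by following pointers with increasing indices.
There are $2^k-1$ non-empty increasing sequences of indices, and these will be
the queues.
The pointers of a new vertex are defined by a single rule, which works because
$k-1$ numbers cannot exhaust $\{1,\ldots,k\}$.
Sorting the vertices lexicographically makes every pointer monotone, and so all
queues are verified at once.

Two ideas are taken from~\cite{Wie17}: a vertex is positioned with reference to
the last vertex $a$ of a clique, and the queue of an edge $uv$ is derived from
that of $ua$.
Our layout can be viewed as Wiechert's with the recursion unrolled, the first
pointer standing in for his vertex $c_x$.
What is new is its direct description by pointers and the resulting proof.
Sorting by lexicographic labels is familiar from Lex-BFS~\cite{RTL76}, and the
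link between queues and monotone maps is also well known (see for
instance~\cite{DSW15}).

Section~\ref{sec:prel} fixes the terminology, Section~\ref{sec:upper} contains
the proofs, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prel}
Graphs are finite and simple, and $[k]=\{1,\ldots,k\}$.

\subsection{Queue and track layouts}
Let $<$ be a linear order on $V(G)$.
Two edges are \emph{nested} if they can be written as $uv$ and $u'v'$ with
$u<u'<v'<v$.
The larger end of an edge is its \emph{right endpoint}.
A \emph{track layout} partitions $V(G)$ into linearly ordered independent sets,
the \emph{tracks}, so that there are no edges $uv$ and $u'v'$ with $u$ before
$u'$ on one track and $v'$ before $v$ on another.
The least possible number of tracks is $\tn(G)$.

\subsection{Tree-width}
A graph $G$ has \emph{tree-width} at most $k$ if there are a tree $T$ and
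non-empty subtrees $T_v$, for $v\in V(G)$, such that adjacent vertices have
intersecting subtrees and every node of $T$ lies in at most $k+1$ of the
subtrees.

As in~\cite{Wie17}, a \emph{$k$-tree} is a graph whose vertices can be listed,
from \emph{oldest} to \emph{youngest}, so that the older neighbors of each vertex
form a clique of size at most $k$.
We call these neighbors the \emph{parents} of the vertex.
The following fact is standard.

\begin{proposition}\label{prop:ktree}
Every graph of tree-width at most $k$ is a subgraph of a $k$-tree.
\end{proposition}
\begin{proof}
Join any two vertices whose subtrees intersect.
Root $T$, let $t_v$ be the node of $T_v$ nearest to the root, and list the
vertices by non-decreasing depth of $t_v$.
If $u$ is an older neighbor of $v$, then $t_v$ lies on the path from $t_u$ to a
common node of $T_u$ and $T_v$, so $t_v\in T_u$.
Hence the older neighbors of $v$ are pairwise adjacent, and there are at most $k$
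of them.
\end{proof}

\section{Upper bounds -- Proofs of Theorems~\ref{thm:qn} and~\ref{thm:tn}}
\label{sec:upper}
Queue layouts restrict to subgraphs.
By Proposition~\ref{prop:ktree}, Theorem~\ref{thm:qn} is therefore a consequence
of the next statement.

\begin{theorem}\label{thm:main}
For $k\geq 0$, every $k$-tree has a queue layout with at most $2^k-1$ queues in
which no two edges of the same queue share their right endpoint.
\end{theorem}
\begin{proof}
We give each vertex $v$ a \emph{key}
\[
 \kappa(v)=(p_1(v),\ldots,p_k(v)),
\]
in which each \emph{pointer} $p_i(v)$ is either a vertex older than $v$ or a
blank symbol $*$.
Let $\kappa_{<i}(v)$ consist of the first $i-1$ entries of $\kappa(v)$.
Put $p_i(*)=*$, and for a non-empty set $I=\{i_1<\cdots<i_r\}\subseteq[k]$ let
\[
 p_I=p_{i_r}\circ\cdots\circ p_{i_1}.
\]
Thus $p_I$ follows the pointers indexed by $I$, smallest index first.

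\begin{claim}\label{cl:keys}
The keys can be chosen so that, for every vertex $v$,
\begin{enumerate}[label=\textup{(\roman*)}]
 \item\label{it:prefix} if $x=p_i(v)$ is a vertex, then
 $\kappa_{<i}(x)=\kappa_{<i}(v)$, and
 \item\label{it:reach} each parent of $v$ equals $p_I(v)$ for some non-empty
 $I\subseteq[k]$.
\end{enumerate}
\end{claim}
\begin{proof}
We go from the oldest vertex to the youngest.
If $v$ has no parent, its key is $(*,\ldots,*)$.
Otherwise let $a$ be its youngest parent.
Every other parent $u$ of $v$ is a parent of $a$, so we can fix a non-empty set
$I_u$ with $u=p_{I_u}(a)$.
There are at most $k-1$ such parents $u$, so some $j\in[k]$ differs from all the
numbers $\min I_u$.
Define
\[
 \kappa(v)=\bigl(p_1(a),\ldots,p_{j-1}(a),\,a,\,*,\ldots,*\bigr).
\]
Property~\ref{it:prefix} is inherited from $a$ when $i<j$, holds by definition
when $i=j$, and is vacuous when $i>j$.
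For~\ref{it:reach}, we have $a=p_j(v)$.
If $\min I_u<j$, then $v$ and $a$ have the same pointer with index $\min I_u$, so
$u=p_{I_u}(v)$.
If $\min I_u>j$, then $u=p_{I_u}(p_j(v))=p_{\{j\}\cup I_u}(v)$.
\end{proof}

Next we sort the vertices by their keys.
A linear order $<$ on the vertices, with $*$ placed below all of them, induces a
lexicographic order $\prec$ on tuples of equal length.
We want
\begin{equation}\label{eq:sorted}
 u<v\quad\Longrightarrow\quad\kappa(u)\preceq\kappa(v).
\end{equation}
To achieve this, insert the vertices into a list from oldest to youngest.
When it is the turn of $v$, all vertices occurring in $\kappa(v)$ or in an older
key are already listed.
So these keys can be compared, and we insert $v$ at any position that keeps them
sorted.
An insertion does not change the relative order of the listed vertices, and hence
does not change any earlier comparison of keys.
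This gives~\eqref{eq:sorted}.
Equivalently, $\kappa(u)\prec\kappa(v)$ implies $u<v$.

\begin{claim}\label{cl:mono}
For all vertices $u,v$ and all $i\in[k]$,
\begin{enumerate}[label=\textup{(\alph*)}]
 \item\label{it:mono} if $*<p_i(u)<p_i(v)$, then $u<v$, and
 \item\label{it:left} $p_i(v)<v$.
\end{enumerate}
\end{claim}
\begin{proof}
For~\ref{it:mono}, let $x=p_i(u)$ and $y=p_i(v)$.
Since $x<y$, property~\ref{it:prefix} and~\eqref{eq:sorted} give
\[
 \kappa_{<i}(u)=\kappa_{<i}(x)\preceq\kappa_{<i}(y)=\kappa_{<i}(v).
\]
The next entries of $\kappa(u)$ and $\kappa(v)$ are $x<y$.
Hence $\kappa(u)\prec\kappa(v)$, and $u<v$.

For~\ref{it:left}, we may assume that $x=p_i(v)$ is a vertex.
By induction on age, $p_i(x)<x=p_i(v)$.
Together with~\ref{it:prefix} this gives $\kappa(x)\prec\kappa(v)$, so $x<v$.
\end{proof}

Finally, for each edge $uv$ with $u$ a parent of $v$, choose a non-empty
$I\subseteq[k]$ with $u=p_I(v)$ and put the edge into a class $Q_I$.
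There are $2^k-1$ classes.
By~\ref{it:left}, the right endpoint of this edge is $v$.
Since $v$ and $I$ determine $u$, no two edges of $Q_I$ share their right
endpoint.
If two edges of $Q_I$ have left endpoints $p_I(v)<p_I(v')$, then
applying~\ref{it:mono} once for each index in $I$, largest first, gives $v<v'$.
So the two edges are not nested, and $Q_I$ is a queue.
\end{proof}

As an illustration, here is the construction for a $2$-tree on the vertices
$v_1,\ldots,v_6$, listed from oldest to youngest.
The last row gives the set $I$ for the edge to each parent.
\[
\begin{array}{l|cccccc}
 \text{vertex} & v_1 & v_2 & v_3 & v_4 & v_5 & v_6\\ \hline
 \text{parents} & & v_1 & v_1,\,v_2 & v_2,\,v_3 & v_1,\,v_3 & v_2,\,v_4\\
 \text{key} & (*,*) & (v_1,*) & (v_1,v_2) & (v_3,*) & (v_1,v_3) & (v_3,v_4)\\
 \text{queues} & & \{1\} & \{1\},\{2\} & \{1,2\},\{1\} & \{1\},\{2\}
   & \{1,2\},\{2\}
\end{array}
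\]
Sorting gives $v_1<v_2<v_3<v_5<v_4<v_6$.

It remains to deduce Theorem~\ref{thm:tn}.
A proper vertex coloring is \emph{acyclic} if no cycle is $2$-colored.
We use the following published result, which played no part above.

\begin{lemma}[\cite{DMW05}]\label{lem:acyclic}
If $G$ has an acyclic coloring with $c$ colors and a queue layout with $q\geq1$
queues, then $\tn(G)\leq c(2q)^{c-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tn}]
Color a $k$-tree containing $G$ greedily with $k+1$ colors, from the oldest
vertex to the youngest.
In any cycle, the youngest vertex forms a triangle with its two neighbors on the
cycle, so the coloring is acyclic.
Now apply Lemma~\ref{lem:acyclic} with $c=k+1$ and $q=2^k-1$.
\end{proof}

\section{Open Problems}\label{sec:open}
The gap between $k+1$ and $2^k-1$ remains, as does Wiechert's question whether
the queue-number is polynomial in the tree-width.
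For the \emph{local} queue-number, which only counts the queues meeting a single
vertex, Merker and Ueckerdt~\cite{MU20} proved the upper bound $k+1$.

Our construction is online: the position of a vertex among the older vertices,
and the queues of the edges to its parents, can be fixed when the vertex arrives.
It also places every vertex to the right of its parents.
As a first step towards a better lower bound, one may ask whether layouts with
this last property require exponentially many queues.

\end{document}
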